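\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rD}{\mathrm D}
\newcommand{\bc}{\bm c}
\newcommand{\bq}{\bm q}
\newcommand{\bz}{\bm z}
\newcommand{\ba}{\bm a}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\FF}{\mathscr F}
\newcommand{\HH}{\mathscr H}
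\newcommand{\VV}{\mathscr V}
\newcommand{\PP}{\mathsf P}
\newcommand{\GD}{\Gamma_{\mathrm D}}
\newcommand{\GR}{\Gamma_{\mathrm R}}
\newcommand{\pext}{\psi_{\mathrm{ext}}}

\title{A short construction of the equilibrium of\\
electro--energy--reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equilibrium of an electro--energy--reaction--diffusion system maximizes the
entropy at given total energy and charge. Hopf, Kniely, and Mielke established
its existence, uniqueness, and regularity. We give a short proof under weaker
assumptions on the entropy. The maximal entropy is a concave function of two
real variables, and a supergradient of this function supplies the Lagrange
multipliers. One monotone elliptic problem then produces a state to which all
maximizing sequences converge. We also show that continuity up to the boundary
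requires a condition on the Dirichlet part, which is implicit in the original
proof.
\end{abstract}

\section{Introduction}

Charged species that react and diffuse exchange energy with the electric field
and release or absorb heat. Electro--energy--reaction--diffusion systems
describe these processes so that energy and charge are conserved while the
entropy increases, see \cite{AGH02,Mie11}. Their equilibria should therefore
solve the problem
\begin{equation}\label{eq:problem}
 \text{maximize}\quad \cS(\bz)=\int_\Omega S(\bc,u)\dd x
 \quad\text{subject to}\quad \cE(\bz)=E_0,\quad \cQ(\bz)=Q_0 .
\end{equation}
Here $\bz=(\bc,u)$ consists of $I$ concentrations and the internal energy
density, and $S$ is concave. The charge $\cQ$ is linear. The energy $\cE$ is
convex but nonlinear, since it contains the energy of the field generated by
$\bc$.

Hopf, Kniely, and Mielke \cite{HKM26} showed that \eqref{eq:problem} has exactly
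one solution, that it is the only constrained critical point, and that it is
continuous and uniformly positive. Their first proof minimizes a dual
functional $\mathcal K$ of two scalar multipliers and a potential. It derives
the coercivity of $\mathcal K$ from trace and interpolation inequalities,
regularity from inf-convolution and $\Gamma$-convergence, and maximality from a
second-order analysis on the constraint manifold. Their second proof relaxes
the problem to measures and recovers regularity from a Moreau approximation.

In this note we replace these arguments by three elementary steps.
\begin{enumerate}[(i),itemsep=0pt]
\item The supremum in \eqref{eq:problem} is concave in $(E_0,Q_0)$, so it has a
 supergradient $(\eta,\kappa)\in\R^2$.
\item For these fixed multipliers, the Lagrange equations reduce to one monotone
 elliptic equation. Truncation gives a bounded solution, and hence a state
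 $\bz^*$.
\item For $\cG=\cS-\eta\cE-\kappa\cQ$, the difference $\cG(\bz^*)-\cG(\bz)$ is a
 relative entropy. By (i), it tends to zero along maximizing sequences of
 \eqref{eq:problem}. These sequences thus converge strongly to $\bz^*$, which
 inherits the constraints.
\end{enumerate}
The identity in (iii) also yields uniqueness and global maximality. The
complete argument is Section~\ref{se:proof}, together with two short lemmas on
the linear Poisson problem. It uses no result of \cite{HKM26}.

The ingredients have well-known predecessors. Equilibria at prescribed
temperature were constructed in \cite{GL89,GH05}, and equilibria with prescribed
mass and energy were found for other models in \cite{DD91,BDEK01}. For entropy
maximization under \emph{linear} moment constraints, the use of the value
function is classical \cite{BL91}, and Csisz\'ar and Mat\'u\v{s} \cite{CM12}
combine it with a Bregman identity to identify the limit of optimizing
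sequences. Their scheme is the closest model for (i) and (iii). In statistical
mechanics, (i) is the supporting-plane criterion for the equivalence of
ensembles \cite{EHT00}. The relative entropy in (iii) is the Lyapunov functional
of Kniely \cite{Kni25}, who takes the equilibrium from \cite{HKM26}; here it
serves to construct the equilibrium. From \cite{HKM26} we borrow the device of
restoring the energy constraint by adding a constant to $u$. Moreover, the
functional minimized in (ii) is essentially $\mathcal K$ with its scalar
arguments frozen.

One point of the original statement needs a correction. In \cite{HKM26} the
Dirichlet boundary is only measurable, and solutions of the linear Poisson
problem are taken to be continuous on $\overline\Omega$. For some measurable
sets this fails, and so does the continuity of the equilibrium. We prove
existence, uniqueness, boundedness, and uniform positivity for all measurable
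sets. We prove continuity whenever the linear problem has continuous solutions.
This condition is necessary, and it holds for all standard boundary
configurations.

Section~\ref{se:setting} fixes the setting and Section~\ref{se:results} states
the results. The main theorem is proved in Section~\ref{se:proof}.
Section~\ref{se:nonsmooth}, which is independent of it, shortens the existence
proof of \cite{HKM26} for nondifferentiable entropies.
Section~\ref{se:linear} proves the two linear lemmas, and
Appendix~\ref{app} contains the counterexample.

\section{Potentials, energies, and states}\label{se:setting}

\paragraph{Electrostatic potential.}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain. Let
$\GD\subset\partial\Omega$ be measurable and either empty or of positive surface
measure, and put $\GR=\partial\Omega\setminus\GD$. We fix
$\varepsilon\in L^\infty(\Omega)$ with a positive lower bound and
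$0\le\omega\in L^\infty(\GR)$. The \emph{Neumann case} is $\GD=\emptyset$,
$\omega=0$. On $\VV=\{\phi\in H^1(\Omega)\mid \phi|_{\GD}=0\}$ we set
\[
 \BB(\psi,\phi)=\int_\Omega\varepsilon\nabla\psi\cdot\nabla\phi\dd x
 +\int_{\GR}\omega\psi\phi\dd a,\qquad \cB(\psi)=\BB(\psi,\psi).
\]
Let $\HH=\VV$, except in the Neumann case, where $\HH$ is the subspace of
functions with mean zero. By Poincar\'e's inequality, $\BB$ is a scalar product
on $\HH$ that induces the $H^1$ topology. The truncation
$T_M\phi=\max\{-M,\min\{\phi,M\}\}$ maps $\VV$ into itself and does not increase
$\cB$, and $T_M\phi\to\phi$ in $\VV$ as $M\to\infty$.

We call $(f,g)$ a \emph{datum} if $f\in L^{p}(\Omega)$ for some
$p>\max\{1,d/2\}$ and $g\in L^{\tilde p}(\GR)$ for some
$\tilde p>\max\{1,d-1\}$. In the Neumann case we also require
$\int_\Omega f\dd x+\int_{\GR}g\dd a=0$. For each datum there is a unique
$\Psi\in\HH$ with
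\begin{equation}\label{eq:linear}
 \BB(\Psi,\phi)=\int_\Omega f\phi\dd x+\int_{\GR}g\phi\dd a
 \qquad\text{for all }\phi\in\VV .
\end{equation}
The external potential $\pext$ is the solution for a fixed datum
$(D,g_{\mathrm R})$, the doping profile and the surface charge. The following
condition will be used only for continuity.
\begin{itemize}
\item[(C)] For every datum, the solution of \eqref{eq:linear} belongs to
 $C(\overline\Omega)$.
\end{itemize}

\begin{lemma}[Linear regularity]\label{le:linear}
The solution of \eqref{eq:linear} is always bounded. Condition {\rm(C)} holds if
$d=1$, if $\GD=\emptyset$, or if $\Omega\cup\GR$ is regular in the sense of
Gr\"oger.
\end{lemma}

Gr\"oger regularity means that, in suitable local bi-Lipschitz charts flattening
$\partial\Omega$, the set $\GD$ is empty, the whole flat boundary, or a closed
half of it.

\paragraph{Electrostatic energy.}
A density $\rho\in L^1(\Omega)$ has \emph{finite energy} if there is
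$\psi_\rho\in\HH$ such that
\begin{equation}\label{eq:poisson}
 \BB(\psi_\rho,\phi)=\int_\Omega\rho\phi\dd x
 \qquad\text{for all }\phi\in\VV\cap L^\infty(\Omega).
\end{equation}
This is how we read the condition $\rho\in L^1(\Omega)\cap\HH^*$ of
\cite{HKM26}. The potential $\psi_\rho$ is unique and linear in $\rho$. In the
Neumann case, \eqref{eq:poisson} forces $\int_\Omega\rho\dd x=0$. Subject to
this restriction, every bounded $\rho$ has finite energy, and then
\eqref{eq:poisson} holds for all $\phi\in\VV$. The least electrostatic energy at
charge $Q_0$ is
\[
 V(Q_0)=\inf\Big\{\tfrac12\cB(\psi_\rho+\pext)\ \Big|\ \rho\text{ has finite
 energy},\ \int_\Omega\rho\dd x=Q_0\Big\}.
\]
We do not need its value, but only the following fact.

\begin{lemma}[Bounded densities suffice]\label{le:bounded}
The infimum $V(Q_0)$ is unchanged if only bounded $\rho$ are admitted.
\end{lemma}

Both lemmas are proved in Section~\ref{se:linear}.

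\paragraph{States.}
Let $\bq\in\R^I$ be the vector of charge numbers and $\PP=(0,\infty)^{I+1}$. A
\emph{state} is a function $\bz=(\bc,u)\in L^1(\Omega;\overline\PP)$ such that
$\bq\cdot\bc$ has finite energy. Its potential, energy, and charge are
\[
 \Psi_{\bz}=\psi_{\bq\cdot\bc}+\pext,\qquad
 \cE(\bz)=\int_\Omega u\dd x+\tfrac12\cB(\Psi_{\bz}),\qquad
 \cQ(\bz)=\int_\Omega\bq\cdot\bc\dd x .
\]
States form a convex set on which $\cE$ is convex and nonnegative. In the
Neumann case, all states have $\cQ=0$. A state is \emph{admissible} if
$\cE(\bz)=E_0$ and $\cQ(\bz)=Q_0$. We write $\FF_\infty$ for the set of states
with values in some compact subset of $\PP$, and
$\FF=\FF_\infty\cap C(\overline\Omega;\PP)$.

\section{Main results}\label{se:results}

\begin{hypotheses}\label{hyp}
\leavevmode
\begin{enumerate}[label={\rm(S\arabic*)},itemsep=0pt]
\item\label{S1} $S\in C^1(\PP)$ is strictly concave, and
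 $-\rD S:\PP\to\R^I\times(-\infty,0)$ is a homeomorphism.
\item\label{S2} $\bq$ has a positive and a negative entry, and $S$ is unbounded
 from above on the neutral set $\{(\bc,u)\in\PP\mid\bq\cdot\bc=0\}$.
\item\label{S3} $Q_0\in\R$ and $E_0>V(Q_0)$, with $Q_0=0$ in the Neumann case.
\end{enumerate}
\end{hypotheses}

By \ref{S1}, $S$ increases strictly in $u$. For
$\bm\xi\in\R^I\times(-\infty,0)$, the supremum in the dual entropy
\[
 H^*(\bm\xi)=\sup_{\bz\in\PP}\big(\bm\xi\cdot\bz+S(\bz)\big)
\]
is attained at $(-\rD S)^{-1}(\bm\xi)$. This point is a subgradient of $H^*$ and
depends continuously on $\bm\xi$, so $H^*$ is $C^1$ with
$\rD H^*=(-\rD S)^{-1}$. We extend $S$ to $\overline\PP$ by its upper
semicontinuous hull. The extension is concave and lies below an affine function,
so $\cS(\bz)\in[-\infty,\infty)$ is defined for every state.

\begin{definition}[Gibbs states, critical points]
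A state $\bz\in\FF_\infty$ is a \emph{Gibbs state} with multipliers
$\eta,\kappa\in\R$ if
\begin{equation}\label{eq:gibbs}
 \rD S(\bz)=\big((\eta\Psi_{\bz}+\kappa)\bq,\ \eta\big)\qquad\text{a.e.\ in }\Omega .
\end{equation}
A \emph{critical point} is an admissible Gibbs state.
\end{definition}

Equation \eqref{eq:gibbs} is the multiplier rule
$\rD\cS=\eta\rD\cE+\kappa\rD\cQ$. Its last component shows that $\eta>0$ and
that the temperature $1/\rD_uS(\bz)$ equals the constant $1/\eta$.

\begin{theorem}[Existence, uniqueness, and regularity of the equilibrium]\label{th:main}
Let Hypotheses~\ref{hyp} hold.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item There is exactly one critical point $\bz^*\in\FF_\infty$. Its temperature
 is a positive constant.
\item Every admissible state $\bz\ne\bz^*$ satisfies $\cS(\bz)<\cS(\bz^*)$. If
 $\bz_n$ are admissible and $\cS(\bz_n)\to\cS(\bz^*)$, then $\bz_n\to\bz^*$ in
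 $L^1$ and $\Psi_{\bz_n}\to\Psi_{\bz^*}$ in $H^1$.
\item If {\rm(C)} holds, then $\Psi_{\bz^*}\in C(\overline\Omega)$ and
 $\bz^*\in\FF$. Among the admissible states in $\FF$, it is the only local
 maximizer of $\cS$ with respect to the uniform norm.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{HKM26}]
Theorem~\ref{th:main} contains \cite[Thm.~3.6, Cor.~3.8, Thm.~3.9]{HKM26}, up to
the correction concerning (C), which is asserted for all measurable $\GD$ in
\cite[Lem.~2.3]{HKM26}. Those results assume \ref{S1}, \ref{S3}, and
\begin{equation}\label{eq:growth}
 H^*(-\mu\bq,-\eta)\ge c_*\,\frac{1+|\mu|^{\mathrm q}}{\eta^{\mathrm p}}
 \qquad(\mu\in\R,\ \eta>0)
\end{equation}
with $c_*,\mathrm p>0$ and $\mathrm q>1+\mathrm p$. They also require an
interpolation estimate for $\pext$ and, for maximality, that $S\in C^2$ has a
negative definite Hessian. We need neither of these.

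The bound \eqref{eq:growth} implies \ref{S2}. Indeed, it excludes $\bq=0$, and
for each $\eta>0$ the left-hand side has a minimum point $\mu$. There,
$(\bc,u)=\rD H^*(-\mu\bq,-\eta)\in\PP$ satisfies $\bq\cdot\bc=0$, so $\bq$ has
entries of both signs. Moreover,
$S(\bc,u)=H^*(-\mu\bq,-\eta)+\eta u\ge c_*\eta^{-\mathrm p}$, which is unbounded
as $\eta\to0$. The converse fails: $S=\log u-\sum_i(c_i\log c_i-c_i)$ satisfies
\ref{S1} and \ref{S2} for such $\bq$, but not \eqref{eq:growth}.
\end{remark}

Part (b) already covers integrable competitors. For completeness, we also treat
the setting of the direct method in \cite{HKM26}, where $S$ need not be
differentiable and $\bq$ is arbitrary.

\begin{proposition}[Nonsmooth entropies]\label{pr:nonsmooth}
Let $S:\overline\PP\to\R$ be continuous, strictly concave, and strictly
increasing in $u$. Assume $S(\bc,u)\le\sigma(u)-\gamma(\bc)$ for continuous
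$\sigma,\gamma\ge0$ with $\sigma(u)/u\to0$ and $\gamma(\bc)/|\bc|\to\infty$ at
infinity. Let $\mathscr A$ be the set of states with $\cE\le E_0$ and $\cQ=Q_0$,
and suppose $\sup_{\mathscr A}\cS>-\infty$. Then $\cS$ has a unique maximizer on
$\mathscr A$, and its energy is $E_0$. Every maximizing sequence converges to it
in $L^1$, and the potentials converge in $H^1$.
\end{proposition}

This implies \cite[Thm.~3.11]{HKM26}. The hypotheses (H1)--(H4) there imply
ours: continuity follows from \cite[Thm.~10.2]{Roc70}, and a convex function
that is superlinear along the rays of the orthant is uniformly so. A
measure-valued competitor there is a state in $\mathscr A$ together with a
singular measure of mass $E_0-\cE(\bz)$, which carries no entropy. The
accompanying regularity result \cite[Thm.~3.12]{HKM26} is conditional on the
coercivity of $\mathcal K$. We do not reprove it in that form. Under \ref{S1}
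and the assumptions from which that coercivity is derived in \cite{HKM26}, its
conclusion is contained in Theorem~\ref{th:main}(b),(c).

\section{Construction of the equilibrium}\label{se:proof}

Throughout this section Hypotheses~\ref{hyp} hold. Given $\eta$ and $\kappa$, we
write $\cG=\cS-\eta\cE-\kappa\cQ$.

\subsection{The multipliers}

We use the following \emph{heating} operation. If $\bz\in\FF_\infty$ and
$\cE(\bz)\le E$, then adding the constant $(E-\cE(\bz))/|\Omega|$ to $u$ gives a
state in $\FF_\infty$ with energy $E$, the same charge, and no smaller entropy.
Define
\[
 s(E,Q)=\sup\{\cS(\bz)\mid \bz\in\FF_\infty,\ \cE(\bz)=E,\ \cQ(\bz)=Q\},
 \qquad\sup\emptyset=-\infty .
\]

\begin{lemma}[Supporting plane]\label{le:plane}
The number $s_0=s(E_0,Q_0)$ is finite, and there are $\eta>0$ and $\kappa\in\R$
such that
\begin{equation}\label{eq:plane}
 \cG(\bz)\le s_0-\eta E_0-\kappa Q_0\qquad\text{for all }\bz\in\FF_\infty .
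\end{equation}
\end{lemma}

\begin{proof}
Since $S(\bc,u)\le u+H^*(0,-1)$, we have $s<\infty$. Heating convex combinations
of states shows that $s$ is concave.

By Lemma~\ref{le:bounded} there is a bounded $\rho$ of charge $Q_0$ with
$\frac12\cB(\psi_\rho+\pext)<E_0$. As $\bq$ has entries of both signs,
$\rho=\bq\cdot\hat\bc$ for some bounded, uniformly positive $\hat\bc$. For a
small constant $\hat u>0$, the state $(\hat\bc,\hat u)\in\FF_\infty$ has charge
$Q_0$ and energy below $E_0$. Outside the Neumann case, we can add a small
constant of either sign to a component $\hat c_j$ with $q_j\neq0$ and then heat.
Hence $s$ is finite near $(E_0,Q_0)$. In the Neumann case, $\{s>-\infty\}$ lies
in the line $Q=0$ and contains $(E,0)$ for all $E$ near $E_0$.

In both cases $(E_0,Q_0)$ is in the relative interior of $\{s>-\infty\}$. A
proper concave function on $\R^2$ has a supergradient at every such point
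\cite[Thm.~23.4]{Roc70}. Thus there are $\eta,\kappa\in\R$ with
\[
 s(E,Q)\le s_0+\eta(E-E_0)+\kappa(Q-Q_0)\qquad\text{for all }(E,Q),
\]
which gives \eqref{eq:plane}. A constant neutral state has $\cQ=0$ and
$\cE\ge0$. If $\eta\le0$, then \eqref{eq:plane} would bound $S$ from above on
the neutral set, contrary to \ref{S2}.
\end{proof}

\subsection{Gibbs states with prescribed multipliers}

\begin{lemma}[Existence of Gibbs states]\label{le:gibbs}
For all $\eta>0$ and $\kappa\in\R$ there is a Gibbs state with multipliers
$\eta$ and $\kappa'$, where $\kappa'=\kappa$ except possibly in the Neumann
case.
\end{lemma}

In the Neumann case $\cG$ does not depend on $\kappa$, so this change is
harmless.

\begin{proof}
Put $h(\mu)=H^*(-\mu\bq,-\eta)$ and
$(\bm C(\mu),U(\mu))=\rD H^*(-\mu\bq,-\eta)\in\PP$. Then $h$ is convex and $C^1$
with $h'=-\bq\cdot\bm C$. Inserting two points with $\bq\cdot\bc=\pm1$ into the
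definition of $H^*$ gives $h(\mu)\ge|\mu|-\text{const}$. In particular, $h$ has
a minimum point $\mu_0$. The functional
\[
 J(\psi)=\frac\eta2\cB(\psi)+\int_\Omega h\big(\eta(\psi+\pext)+\kappa\big)\dd x
 \in\R\cup\{\infty\},\qquad\psi\in\VV,
\]
is convex, and lower semicontinuous by Fatou's lemma. It is finite at $0$ since
$\pext$ is bounded (Lemma~\ref{le:linear}). It is coercive because it controls
$\|\nabla\psi\|_{L^2}$ and $\|\psi\|_{L^1}$. Hence it has a minimizer $\psi$.

Choose $M$ with $\eta M\ge\|\eta\pext+\kappa-\mu_0\|_{L^\infty}$. Replacing
$\psi$ by $T_M\psi$ moves the argument of $h$ towards $\mu_0$ without crossing
it, so neither term of $J$ increases. We may therefore assume that $\psi$ is
bounded. Then
\[
 \bz^*=(\bc^*,u^*)=(\bm C,U)\big(\eta(\psi+\pext)+\kappa\big)
\]
takes values in a compact subset of $\PP$. Differentiating $J$ in bounded
directions gives
\[
 \BB(\psi,\phi)=\int_\Omega\bq\cdot\bc^*\,\phi\dd x
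 \qquad\text{for all }\phi\in\VV\cap L^\infty(\Omega).
\]
Thus $\bz^*$ is a state with $\psi_{\bq\cdot\bc^*}=\psi-m$, where $m$ is the
mean of $\psi$ in the Neumann case and $m=0$ otherwise. It satisfies
\eqref{eq:gibbs} with $\kappa'=\kappa+\eta m$.
\end{proof}

\subsection{The relative entropy}

\begin{lemma}[Stability of Gibbs states]\label{le:stable}
Let $\bz^*$ be a Gibbs state with multipliers $\eta,\kappa$. Then
$\cG(\bz)<\cG(\bz^*)$ for every state $\bz\ne\bz^*$. If $\bz_n$ are states with
$\cG(\bz_n)\to\cG(\bz^*)$, then $\bz_n\to\bz^*$ in $L^1$ and
$\Psi_{\bz_n}\to\Psi_{\bz^*}$ in $H^1$.
\end{lemma}

\begin{proof}
For $\ba\in\PP$ let $b(\bz,\ba)=S(\ba)+\rD S(\ba)\cdot(\bz-\ba)-S(\bz)\ge0$. Write
$\Psi=\Psi_{\bz}$ and $\Psi^*=\Psi_{\bz^*}$. Since $\Psi^*$ is bounded, it is a
test function in \eqref{eq:poisson}, and
\[
 \int_\Omega\Psi^*\,\bq\cdot(\bc-\bc^*)\dd x=\BB(\Psi-\Psi^*,\Psi^*)
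 =\tfrac12\cB(\Psi)-\tfrac12\cB(\Psi^*)-\tfrac12\cB(\Psi-\Psi^*).
\]
Together with \eqref{eq:gibbs}, this yields
\begin{equation}\label{eq:identity}
 \cG(\bz^*)-\cG(\bz)=\int_\Omega b(\bz,\bz^*)\dd x+\frac\eta2\cB(\Psi-\Psi^*).
\end{equation}

Let $K\subset\PP$ be a compact set containing the values of $\bz^*$, and let
$0<\delta<\operatorname{dist}(K,\partial\PP)$. By strict concavity and
compactness,
\[
 m_\delta=\min\{b(\bz,\ba)\mid\ba\in K,\ |\bz-\ba|=\delta\}>0 .
\]
The function $b(\cdot,\ba)$ is convex and vanishes at $\ba$. Hence
$b(\bz,\ba)\ge m_\delta|\bz-\ba|/\delta$ if $\ba\in K$ and $|\bz-\ba|\ge\delta$,
and so
\[
 \|\bz-\bz^*\|_{L^1}\le\delta|\Omega|+\frac{\delta}{m_\delta}\int_\Omega b(\bz,\bz^*)\dd x .
\]
Since $\delta$ can be arbitrarily small, $\eta>0$, and $\Psi-\Psi^*\in\HH$, both
claims follow from \eqref{eq:identity}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

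\emph{Step 1: Existence.} Take $\eta,\kappa$ from Lemma~\ref{le:plane} and the
corresponding Gibbs state $\bz^*$ from Lemma~\ref{le:gibbs}. Choose admissible
$\bz_n\in\FF_\infty$ with $\cS(\bz_n)\to s_0$. By Lemma~\ref{le:stable} and
\eqref{eq:plane},
\[
 \cG(\bz_n)\le\cG(\bz^*)\le s_0-\eta E_0-\kappa Q_0=\lim_{k\to\infty}\cG(\bz_k).
\]
So $\cG(\bz_n)\to\cG(\bz^*)$, and Lemma~\ref{le:stable} gives $\bz_n\to\bz^*$ in
$L^1$ and $\Psi_{\bz_n}\to\Psi_{\bz^*}$ in $H^1$. Both constraints pass to the
limit. Thus $\bz^*$ is a critical point.

\smallskip\noindent
\emph{Step 2: Maximality and uniqueness.} On admissible states, $\cG$ and $\cS$
differ by a constant. Lemma~\ref{le:stable} therefore shows that every critical
point has the properties in (b). In particular, there is only one. This proves
(a) and (b).

\smallskip\noindent
\emph{Step 3: Continuity and local maximizers.} The potential $\Psi_{\bz^*}$
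solves \eqref{eq:linear} for the datum $(D+\bq\cdot\bc^*,g_{\mathrm R})$. Under
(C) it is continuous on $\overline\Omega$, and $\bz^*\in\FF$ follows from
\eqref{eq:gibbs} and \ref{S1}. Let $\bz\in\FF$ be admissible with $\bz\ne\bz^*$.
For $0<t<1$, heat $(1-t)\bz+t\bz^*$ to energy $E_0$. The resulting admissible
states $\bz_t\in\FF$ converge uniformly to $\bz$ as $t\to0$, and
\[
 \cS(\bz_t)\ge(1-t)\cS(\bz)+t\cS(\bz^*)>\cS(\bz).
\]
Hence $\bz$ is not a local maximizer, which proves (c). \qed

\section{Nonsmooth entropies}\label{se:nonsmooth}

We use the midpoint argument known from projections in Hilbert spaces and from
\cite{Csi75}.

\begin{proof}[Proof of Proposition~\ref{pr:nonsmooth}]
Let $\bz_k\in\mathscr A$ be a maximizing sequence with finite entropies. Since
$\|u_k\|_{L^1}\le E_0$, the functions $\sigma(u_k)$ are uniformly integrable.
Hence $\bar s=\sup_{\mathscr A}\cS$ is finite and $\int_\Omega\gamma(\bc_k)\dd x$
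is bounded, so the $\bc_k$ are uniformly integrable as well.

Put $\Delta(\ba,\ba')=S(\frac{\ba+\ba'}2)-\frac12S(\ba)-\frac12S(\ba')\ge0$. As
$\mathscr A$ is convex,
\[
 \int_\Omega\Delta(\bz_k,\bz_l)\dd x\le\bar s-\tfrac12\cS(\bz_k)-\tfrac12\cS(\bz_l)\to0
 \qquad(k,l\to\infty).
\]
On each set $\{|\ba|,|\ba'|\le R,\ |\ba-\ba'|\ge\delta\}$ the function $\Delta$
has a positive lower bound, and $|\{|\bz_k|>R\}|\le\text{const}/R$. Therefore
$(\bz_k)$ is a Cauchy sequence in measure. Its limit $\bz_*$ is integrable by
Fatou's lemma, and Vitali's theorem gives $\bc_k\to\bc_*$ and
$\sigma(u_k)\to\sigma(u_*)$ in $L^1$. Fatou's lemma for
$\sigma(u_k)-S(\bz_k)\ge0$ yields $\cS(\bz_*)\ge\bar s$.

The potentials are bounded in $\HH$. Passing to the limit in \eqref{eq:poisson}
shows that $\bz_*$ is a state and that
$\Psi_{\bz_k}\rightharpoonup\Psi_{\bz_*}$. Both terms of $\cE$ are lower
semicontinuous along the sequence, so $\bz_*\in\mathscr A$ is a maximizer. It is
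unique by strict concavity. Moreover $\cE(\bz_*)=E_0$, since otherwise adding a
constant to $u_*$ would increase the entropy. Because $\cE(\bz_k)\le E_0$, both
terms of the energy must converge. This gives $u_k\to u_*$ in $L^1$ by
Scheff\'e's lemma, and $\Psi_{\bz_k}\to\Psi_{\bz_*}$ strongly in $\HH$.
\end{proof}

\section{Proofs of the linear lemmas}\label{se:linear}

\begin{proof}[Proof of Lemma~\ref{le:linear}]
For $d=1$ we have $H^1(\Omega)\subset C(\overline\Omega)$. For $d\ge2$ we use two
published results of De Giorgi type.
\begin{enumerate}[label={\rm(R\arabic*)},itemsep=0pt]
\item\label{R1} On a bounded Lipschitz domain with $\GD=\emptyset$, every $H^1$
 solution of \eqref{eq:linear} with $f\in L^{r/2}(\Omega)$,
 $g\in L^{r-1}(\partial\Omega)$, and $r>d$ is H\"older continuous on
 $\overline\Omega$, see \cite[Thm.~3.14]{Nit11}.
\item\label{R2} Let $\Omega\cup\GR$ be Gr\"oger regular, $r>d$, and
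 $\Psi\in\VV$. If the functional
 $\phi\mapsto\int_\Omega(\varepsilon\nabla\Psi\cdot\nabla\phi+\Psi\phi)\dd x$
 on $\VV$ is bounded in the $W^{1,r/(r-1)}$ norm, then $\Psi$ is H\"older
 continuous on $\overline\Omega$. See \cite{HMRS09} for $d\le4$, and
 \cite{GR01} or \cite[Thm.~1.1]{ER15} for all $d$.
\end{enumerate}
The case $\GD=\emptyset$ is \ref{R1}. Otherwise, let $w\in H^1(\Omega)$ solve the
Neumann problem
\[
 \int_\Omega\varepsilon\nabla w\cdot\nabla\phi\dd x
 =\int_\Omega|f|\phi\dd x+\int_{\GR}|g|\phi\dd a-\alpha\int_{\GD}\phi\dd a
 \qquad\text{for all }\phi\in H^1(\Omega),
\]
where $\alpha\in\R$ makes the right-hand side vanish for $\phi=1$. By \ref{R1},
$w$ is bounded, and after adding a constant $w\ge0$. Then
$\phi=(\pm\Psi-w)_+\in\VV$ and $\cB(\phi)=\BB(\pm\Psi-w,\phi)\le0$. Hence
$|\Psi|\le w$.

Thus $\Psi$ and its trace are bounded. By the Sobolev and trace embeddings, the
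functional in \ref{R2} is then bounded for some $r>d$. This gives (C) in the
Gr\"oger regular case.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:bounded}]
Consider the subspace
$W=\{\psi_f\mid f\in L^\infty(\Omega),\ \int_\Omega f\dd x=0\}$ of $(\HH,\BB)$.
If $\phi\in W^\perp$, then $\int_\Omega f\phi\dd x=0$ for all such $f$, so $\phi$
is constant. Let $\rho$ have finite energy and mean $\bar\rho$. Then
$\rho-\bar\rho$ has finite energy, and \eqref{eq:poisson} gives
$\BB(\psi_{\rho-\bar\rho},\phi)=0$ for every constant $\phi\in\HH$. Hence
$\psi_{\rho-\bar\rho}\in W^{\perp\perp}=\overline W$. So there are bounded
densities $\bar\rho+f_n$, with the same charge as $\rho$, whose potentials
converge to $\psi_\rho$ in $\HH$.
\end{proof}

\appendix
\section{On the continuity condition}\label{app}

\paragraph{A discontinuous equilibrium.}
Let $\Omega$ be the unit ball in $\R^3$, $\varepsilon=1$, and
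$\omega=D=g_{\mathrm R}=0$. Then $\pext=0$, so the interpolation estimate
assumed in \cite{HKM26} holds trivially. Take any $S$, $\bq$, and $Q_0\neq0$
such that Hypotheses~\ref{hyp} hold for the following choice of $\GD$.

Let $(x_k)$ be dense in $\partial\Omega$. Choose Lipschitz functions
$\chi_k\ge0$ with $\chi_k=1$ on $B_{r_k}(x_k)$ and
$\|\chi_k\|_{H^1}\le\text{const}\cdot r_k^{1/2}$. For sufficiently small $r_k>0$,
the series $\chi=\sum_k\chi_k$ converges in $H^1(\Omega)$ and
$\int_{\partial\Omega}\chi\dd a<|\partial\Omega|$. The set
$\GD=\partial\Omega\cap\bigcup_kB_{r_k}(x_k)$ is open and dense in
$\partial\Omega$. The function $\phi=(1-\chi)_+$ belongs to $\VV$ and satisfies
$\int_{\partial\Omega}\phi\dd a>0$.

Suppose that the potential $\Psi^*$ of the critical point is continuous on
$\overline\Omega$. Then it vanishes on all of $\partial\Omega$. With $h$ as in
Lemma~\ref{le:gibbs}, it is a bounded $H^1_0$ solution of
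$-\Delta\Psi+h'(\eta\Psi+\kappa)=0$. Since $h'$ is nondecreasing, this solution
is unique, and hence radial. Therefore $\Psi^*\in C^1(\overline\Omega)$ and
$\partial_\nu\Psi^*=-Q_0/|\partial\Omega|$. Now \eqref{eq:poisson} and Green's
formula give
\[
 0=\BB(\Psi^*,\phi)-\int_\Omega\bq\cdot\bc^*\,\phi\dd x
 =-\frac{Q_0}{|\partial\Omega|}\int_{\partial\Omega}\phi\dd a\neq0,
\]
a contradiction. By \eqref{eq:gibbs}, $\bz^*$ is not continuous on
$\overline\Omega$ either. So there is no critical point in $\FF$.

\paragraph{Necessity of (C).}
Suppose that (C) fails, so that $\GD\ne\emptyset$. Let $\Psi\notin
C(\overline\Omega)$ solve \eqref{eq:linear} for a datum $(f,g)$. Put
$(\bc,u)=\rD H^*(-\Psi\bq,-1)$ and $(D,g_{\mathrm R})=(f-\bq\cdot\bc,g)$. Then
$(\bc,u)$ is a Gibbs state with potential $\Psi$ and multipliers $1$ and $0$.
Its energy and charge satisfy \ref{S3} because $u>0$. It is therefore the
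equilibrium for these values, and it is not continuous on $\overline\Omega$.
Thus (C) is equivalent to the continuity of the equilibrium for all data.

\end{document}
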